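\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\centerline{\Large \bf Penna bit-string model}

\medskip
\centerline{\Large \bf with and without random deaths:}

\medskip
\centerline{\Large \bf an exact comparison}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Abstract: We prove that removing the random deaths from the asexual Penna
model never raises the stationary genetic mortality, and strictly lowers it
at all ages between maturity and the maximum life span at which genetic death
is possible. The result holds for infinite populations with a common founder,
for every genome length, disease threshold $T$, reproduction age and number
of mutations. We also determine all stationary states for every $T$. For
$T=1$ we obtain the joint distribution of all the bits. At constant population
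the old-age mortality follows an inverse-square law instead of the Gompertz
law. The gain in genetic diversity seen in simulations is not a general rule.
\medskip

\section{Introduction}

In the Penna model of ageing \cite{penna} an individual dies when $T$ of its
inherited diseases have become active. The standard version limits the
population by also killing individuals at random. S\'a Martins and Cebrat
\cite{juja} restricted these Verhulst deaths to newborns. Moss de Oliveira,
de Oliveira and S\'a Martins \cite{const} dropped them altogether, and
replaced each dead individual by the child of a random adult. They simulated
one parameter set, with $T=1$. Compared with the standard model they found
longer lives, an older population, later fixation of diseases, a more slowly
rising mortality and a larger diversity.

The closest analytical work is that of Almeida et al.\ \cite{almeida} and of
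Coe, Mao and Cates \cite{cmc,cm}. They found the maximum sustainable life
span, and Coe and Mao \cite{cm} give a recursion for the life span
distribution at $T=1$, with or without random deaths. For $T>1$ their solution
keeps only the inflow due to single mutations, and assumes that all placements
of the first $T-1$ diseases are equally likely. They point out that this
solution is not unique and need not be the one reached in simulations. There a
single family takes over and fixes some early diseases \cite{eve,sitarz}.
These works do not give an inequality between the mortality curves of the two
models.

Whether random deaths accelerate ageing is an old question \cite{williams}.
The answer is known to depend on how the population is regulated, and it
tends to be positive when fertility compensates for the deaths
\cite{abrams,devries}. Those arguments concern selection on single traits.
In the Penna model all loci are linked, and for $T>1$ a mutation at one locus
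can cause death at another.

Here we prove the comparison age by age, for all parameters and all founders
(Theorem 2). To do so we classify the stationary states and solve for them
exactly, including those with fixed early diseases. We then treat the
frequencies of defective genes, the shape of the mortality curve, the
diversity and the stability. No simulations are used.

\section{Model with and without random deaths}

The genome has $L$ loci. The threshold is $1\le T\le L$ and the minimum
reproduction age is $1\le R<L$. We identify a genome $g$ with the set of its
ones, and append $T$ permanent ones at positions $L+1,\dots,L+T$. The first
$T$ ones form the \emph{head} of $g$. The position $\ell=\ell(g)$ of the last
of them is the genetic life span. Unless killed at random, an individual lives
through the ages $0,\dots,\min(\ell,L)-1$, and it is fertile from age $R$ on.

A newborn receives $m\ge1$ independent hits. Each sets to one a locus chosen
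uniformly among the $L$. Let $\mu=1/L$ and let $Q$ be the transition matrix of
one hit. A hit on one of the $\ell-T$ zeros before $\ell$ puts that locus in
the head and removes $\ell$ from it. Other hits leave the head unchanged.
The probabilities that $n$ given loci are spared, and that the head is copied
unchanged, are therefore
$$U(n)=(1-\mu n)^m ,\qquad u_\ell=U(\ell-T).$$
We shall often use the following fact.

\medskip
\noindent $(*)$ If $\ell>T$, a child has life span $\ell-1$ with positive
probability, since all hits may fall on the last zero before $\ell$.
\medskip

As in \cite{almeida,cm}, the population is infinite. Let $x_t(g)$ be the
density of newborns at time $t$, $b_t$ the number of births per adult and
$s_t$ the probability of escaping random death. Then
\begin{equation}\label{dyn}
x_t=b_t\sum_{a=R}^{L-1}s_ts_{t-1}\cdots s_{t-a+1}\,
\bigl(x_{t-a}{\bf 1}_{\ell>a}\bigr)Q^m .
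\end{equation}
In the standard model $b_t$ is fixed and $s_t=1-Pop/Popmax$. At constant
population $s_t=1$, and $b_t$ makes the births equal to the deaths.

In a stationary state, with $0<s\le1$, the distribution $p$ of newborn genomes
obeys
\begin{equation}\label{stat}
p=b\,(pf)\,Q^m,\qquad f_\ell=\sum_{a=R}^{\min(\ell,L)-1}s^a ,
\end{equation}
where $(pf)(g)=p(g)f_{\ell(g)}$. A Verhulst factor acting only on newborns is
absorbed in $b$. So the models of \cite{juja} and \cite{const} both correspond
to $s=1$, and the standard model to some $s<1$.

Write $p_a$ for the probability of $\ell=a$ and $S_a$ for that of $\ell>a$.
The number of individuals of age $a<L$ is proportional to $s^aS_a$. The
genetic mortality $q(a)$ and the odds of genetic death $o_a$ are
$$q(a)=-\ln\Bigl[1-\frac{p_a}{S_{a-1}}\Bigr],\qquad
o_a=\frac{p_a}{S_a}=e^{q(a)}-1 .$$

Finally put $\lambda_\ell=u_\ell f_\ell$ and $\ell_{\min}=\max(T,R+1)$.
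For $\ell_{\min}\le\ell<L$,
\begin{equation}\label{ratio}
\frac{f_{\ell+1}}{f_\ell}=1+\frac1{G_\ell},\qquad
G_\ell=\sum_{i=1}^{\ell-R}s^{-i}.
\end{equation}
In this range $\lambda_{\ell+1}/\lambda_\ell$ thus decreases strictly with
$\ell$ and increases with $s$. Also $\lambda_\ell=0$ for $\ell\le R$, and
$\lambda_\ell$ decreases for $\ell\ge L$. Let $K_*(s)\le L$ be the smallest
maximizer of $\lambda_\ell$. It follows that $\lambda_\ell$ increases strictly
on $[\ell_{\min},K_*(s)]$ and does not increase afterwards, and that $K_*(s)$
is nondecreasing in $s$. This is the maximum sustainable life span of
\cite{almeida,cm}.

\section{Results}

We begin with the stationary states. The conditions on $K$ and $b$ in the
first theorem are obtained as in \cite{cm}.

\begin{theorem}
Let $p$ solve (\ref{stat}) and let $K$ be its largest life span. Then
$\ell_{\min}\le K\le K_*(s)$, $b=1/\lambda_K$, and every genome has ones at
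all loci from $K$ on. Conversely, take such a $K$ and any distribution on the
$\binom{K-1}{T-1}$ heads ending at $K$. Exactly one stationary state has
largest life span $K$ and this conditional distribution on $\{\ell=K\}$.
\end{theorem}

\begin{proof}
For a head $H$, equation (\ref{stat}) reads
\begin{equation}\label{head}
(1-b\lambda_{\ell(H)})\,p(H)=b\sum_{\ell(H')>\ell(H)}p(H')f_{\ell(H')}Q^m(H',H).
\end{equation}
The right side vanishes for $\ell(H)=K$. Hence $b\lambda_K=1$ and
$K\ge\ell_{\min}$. If $K>\ell_{\min}$, then by $(*)$ the right side is
positive for some head ending at $K-1$. This gives $\lambda_{K-1}<\lambda_K$,
so $K\le K_*(s)$.

For a whole genome $g$ with $n$ zeros the same equation holds with the
coefficient $1-bf_{\ell(g)}U(n)$, the sum running over proper subsets of $g$.
If $g$ is minimal under inclusion in the support of $p$, this coefficient must
vanish. Now $n\ge\ell(g)-T$, and $\lambda_\ell<\lambda_K$ for $\ell<K$. So
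$\ell(g)=K$ and $n=K-T$, that is, $g$ has only ones from $K$ on. Every genome
in the support contains a minimal one.

Conversely, prescribe the weights of the genomes with $\ell=K$ and $K-T$
zeros. None of them contains another. Their proper supersets have $\ell<K$,
hence a positive coefficient. The weights of these supersets are then
determined, and nonnegative, by induction on the number of ones.
\end{proof}

Now fix a \emph{founder}, meaning any genome $g_0$ with
$\ell_0=\ell(g_0)>R$. The healthy genome, with $\ell_0=L+T$, is allowed.
A head is \emph{admissible} if it is the head of a genome containing $g_0$.
The \emph{founder state} $\pi_s(g_0)$ is the stationary state with
$$K=\min(K_*(s),\ell_0)$$
which on $\{\ell=K\}$ is uniform over the admissible heads. If
$\ell_0\le K_*(s)$ there is only one such head. So by Theorem 1 every
stationary state is a mixture of founder states with the same $K$.

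For $a\le\ell_0$ let $\tau_a=T-|g_0\cap[1,a]|$. For $a<\ell_0$ let $a^+$ be
the first one of $g_0$ after $a$. An admissible head ending at $a$ has $a-T$
zeros and $\tau_{a-1}-1$ acquired ones before $a$. The number of such heads is
$$M_a=\binom{a-T+\tau_{a-1}-1}{\tau_{a-1}-1},\qquad T\le a\le\ell_0 .$$
Call a distribution \emph{balanced} if each admissible head ending at $a$ has
the same weight $w_a=p_a/M_a$, and other heads have weight zero. This extends
the equal-weight ansatz of \cite{cm} to families with fixed diseases.

\begin{lemma}
One hit takes a balanced distribution to a balanced one, with
\begin{equation}\label{lump}
w'_a=\bigl(1-\mu(a-T)\bigr)w_a+\mu\tau_a\sum_{\ell=a+1}^{a^+}w_\ell .
\end{equation}
The last term is absent for $a=\ell_0$.
\end{lemma}

\begin{proof}
Let $H$ be an admissible head ending at $a$. The first term counts its
unchanged copies. Otherwise $H$ was produced by a hit on one of the $\tau_a$
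loci $i\in H\setminus g_0$, from a head $(H\setminus\{i\})\cup\{\ell\}$ with
$\ell>a$. That head is admissible exactly when $\ell\le a^+$. The total does
not depend on $H$.
\end{proof}

Let $\hat Q(\ell,a)$ be the triangular matrix that (\ref{lump}) defines on the
probabilities $p_a=M_aw_a$. Equation (\ref{head}) determines all head weights
from those at $K$. Hence the founder state is balanced, and for all $T$ and
$m$ it is given exactly by
\begin{equation}\label{rec}
p_a=\frac1{\lambda_K-\lambda_a}\sum_{\ell=a+1}^K p_\ell f_\ell\,
\hat Q^m(\ell,a),\qquad T\le a<K .
\end{equation}

For $m=1$ the solution is a product. Put
$V_a=\sum_{\ell=a+1}^{a^+}f_\ell w_\ell$, and let $\epsilon_a=0$ if
$a\in g_0$ and $\epsilon_a=1$ otherwise. Then
$w_a=\mu\tau_aV_a/(\lambda_K-\lambda_a)$, $V_{K-1}=f_Kw_K$ and
$V_{a-1}=f_aw_a+\epsilon_aV_a$. Therefore
$$\frac{p_a}{p_K}=\frac{M_a}{M_K}\,\frac{\mu\tau_af_K}{\lambda_K-\lambda_a}
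\prod_{i=a+1}^{K-1}\Bigl(\epsilon_i+
\frac{\mu\tau_if_i}{\lambda_K-\lambda_i}\Bigr).$$

The founder state is the only state on which the descendants of $g_0$ can
settle.

\begin{proposition}
Start (\ref{dyn}) with all genomes equal to $g_0$. Suppose that $b_t,s_t>0$
for all $t$ and that $(x_t,b_t,s_t)\to(x,b,s)$ with $x\ne0$. Then $x$ is
proportional to $\pi_s(g_0)$.
\end{proposition}

\begin{proof}
By Lemma 1 every $x_t$ is balanced. So $x$ is a balanced stationary state,
with largest life span $K'\le K=\min(K_*(s),\ell_0)$. It suffices to exclude
$K'<K$.

In that case $b\lambda_K>1$. Let $y_t$ be the density of newborns with
$\ell=K$. By $(*)$ and $u_K>0$, it is positive at arbitrarily late times.
From some time $t_0$ on, $y_t\ge\sum_{a=R}^{K-1}c_ay_{t-a}$ with constants
$c_a\ge0$ whose sum exceeds one. As $y_t$ is bounded,
$Y(z)=\sum_{t\ge t_0}y_tz^t$ is finite and positive for $0<z<1$. But
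$Y(z)\ge Y(z)\sum_ac_az^a$, which is impossible for $z$ near $1$.
\end{proof}
\bigskip

We come to the comparison. From now on $s<\tilde s$, and a tilde marks the
population with fewer random deaths. The constant population is the case
$\tilde s=1$.

\begin{theorem}
For all $L,T,R,m$, every founder $g_0$ and all $0<s<\tilde s\le1$, the states
$\pi_s(g_0)$ and $\pi_{\tilde s}(g_0)$ satisfy $K\le\tilde K$ and
$$q(a)\ge\tilde q(a)\qquad\mbox{for all }1\le a<K .$$
The inequality is strict for $\ell_{\min}\le a<K$. The mean age and the
fraction of adults are strictly larger for $\tilde s$.
\end{theorem}

For balanced distributions with largest life spans $R<K\le\tilde K\le L$,
write $p\preceq\tilde p$ if $o_a\ge\tilde o_a$ for $T\le a<K$. This is the
hazard rate order \cite{shaked}. Its preservation under increasing weights,
used in part (i) below, is a standard fact. The point specific to bit-strings
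is part (ii).

\begin{lemma}
Let $p\preceq\tilde p$.

(i) After normalization, $pf\preceq\tilde p\tilde f$. The inequality between
the new odds is strict at each $a$ with $R<a<K$ and $p_a>0$.

(ii) $p\hat Q\preceq\tilde p\hat Q$, and a strict inequality at age $a$
remains strict.
\end{lemma}

\begin{proof}
Neither operation changes the largest life spans.

(i) For $a\le R$ both new odds are zero. For $a>R$ the new odds are
$o_a/\Phi_a$, where $\Phi_a$ is the mean of $f_\ell/f_a$ given $\ell>a$.
Since $S_c/S_a=\prod_{i=a+1}^c(1+o_i)^{-1}$ for $a\le c<K$, and $S_K=0$, the
conditional life span is stochastically smaller under $p$ than under
$\tilde p$. By (\ref{ratio}), $f_\ell/f_a$ increases with $\ell$, and
increases strictly with $s$. Hence $\Phi_a<\tilde\Phi_a$.

(ii) Let $E_a$ be the probability of having exactly $T-1$ ones in $[1,a]$.
Then $e_a=E_a/S_a\in[0,1]$ is the fraction of the survivors at age $a$ that
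one more active disease would kill. For a balanced distribution
$$E_a=M_{a+1}\sum_{\ell=a+1}^{a^+}w_\ell,\qquad
E_{a-1}=p_a+\gamma_aE_a ,$$
where $\gamma_a=0$ if $a\in g_0$, and otherwise
$$\gamma_a=\frac{M_a}{M_{a+1}}=\frac{a-T+1}{a-T+\tau_a}\le1 .$$
Dividing by $S_{a-1}=S_a(1+o_a)$ gives
$$e_{a-1}=\frac{o_a+\gamma_ae_a}{1+o_a}.$$
This is nondecreasing in $e_a$, and also in $o_a$ because $\gamma_ae_a\le1$.
We have $e_{K-1}=1\ge\tilde e_{K-1}$. By downward induction,
$e_a\ge\tilde e_a$ for all $T\le a<K$.

A hit removes a genome from $\{\ell>a\}$ exactly when the genome has $T-1$
ones in $[1,a]$ and one of its $a-T+1$ zeros there is struck. Thus
$S'_a=S_a-\mu(a-T+1)E_a$. Together with (\ref{lump}) this gives
$$o'_a=\frac{\bigl(1-\mu(a-T)\bigr)\,o_a+\mu\tau_a(M_a/M_{a+1})\,e_a}
{1-\mu(a-T+1)\,e_a}.$$
The coefficients are the same for both populations, and $\mu(a-T+1)<1$. So
$o'_a$ increases strictly with $o_a$ and is nondecreasing in $e_a$.
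\end{proof}

\begin{proof}[Proof of Theorem 2]
The inequality $K\le\tilde K$ follows from the monotonicity of $K_*$.

Let $\ell_1=\min(\ell_0,L)$ and let $v_0$ be the balanced distribution
concentrated on $\ell=\ell_1$. Define the auxiliary sequence
$v_{n+1}=(v_nf)\hat Q^m$. The matrix of this iteration is triangular, with
eigenvalues $\lambda_\ell\ge0$ for $T\le\ell\le\ell_1$. The largest of them is
$\lambda_K$. By the Jordan decomposition, the normalized $v_n$ converge to a
nonnegative eigenvector whose eigenvalue is the exponential growth factor of
$v_n$. By $(*)$ the class $\ell=K$ is reached, so this factor is $\lambda_K$.

The first paragraph of the proof of Theorem 1 applies to the limit. Its
largest life span $K'$ has $K'\le K_*(s)$ and $\lambda_{K'}=\lambda_K$, so
$K'=K$. The limit therefore solves (\ref{rec}) and is the life span
distribution of $\pi_s(g_0)$.

Run the same iteration with $\tilde s$ from the same $v_0$. By Lemma 2 the
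normalized iterates satisfy $v_n\preceq\tilde v_n$ for all $n$. In the limit,
$o_a\ge\tilde o_a$ for $T\le a<K$. Below age $T$ both mortalities vanish.

By $(*)$ and (\ref{rec}), $p_a>0$ for $\ell_{\min}\le a\le K$. Apply Lemma
2(i) once and Lemma 2(ii) $m$ times to the two limits. This returns the same
two distributions, and shows that the inequality is strict for
$\ell_{\min}\le a<K$.

Finally, $\tilde s^a\tilde S_a/(s^aS_a)$ increases strictly on $0\le a<K$,
and only the tilde population can have older members. The two normalized age
distributions therefore cross once, and the fraction of individuals of age at
least $c$ is strictly larger for $\tilde s$ whenever $1\le c<K$. It is at
least as large for every other $c$. Taking $c=R$, and summing over $c\ge1$,
gives the last claim.
\end{proof}
\bigskip

We turn to the defective genes. By Theorems 1 and 2, for every $T$ the fixed
block of loci $K,\dots,L$ starts no earlier at constant population. For $T=1$,
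the case simulated in \cite{const}, the joint distribution of the other loci
can also be found. For $A\subset[1,K-1]$, let $C_a(A)$ be the fraction of the
individuals of age $a$ that have zeros at all loci of $A$. These numbers
determine every genotype frequency by inclusion and exclusion. Define
$$\theta_i(n)=\frac{1/U(i+n-1)-bf_i}{1/U(i+n)-bf_i},\qquad
n_i=|A\cap[i+1,K-1]| .$$

\begin{theorem}
For $T=1$ and $0\le a<K$,
\begin{equation}\label{genes}
C_a(A)=\prod_{i>a,\ i\in A}\theta_i(0)
\prod_{a<i<K,\ i\notin A}\frac{\theta_i(0)}{\theta_i(n_i)} .
\end{equation}
In the setting of Theorem 2, $C_a(A)\le\tilde C_a(A)$. In particular, in each
age class every locus is defective at least as often in the standard model as
at constant population.
\end{theorem}

\begin{proof}
Let $Z_i$ be the probability that a newborn has zeros on $[1,i]\cup A$. This
set has $i+n_i$ loci. By (\ref{stat}), $Z_i/U(i+n_i)$ is the sum of $b\,pf$
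over the same event. If $i\in A$, then $Z_i=Z_{i-1}$. If $i\notin A$, the
events for $i-1$ and $i$ differ only by genomes with $\ell=i$, so
$$\frac{Z_{i-1}}{U(i+n_i-1)}-\frac{Z_i}{U(i+n_i)}=bf_i\,(Z_{i-1}-Z_i).$$
Hence $Z_i=\theta_i(n_i)Z_{i-1}$, where $\theta_i(n_i)>0$ because
$b\lambda_i<1$. The case $A=\emptyset$ gives $S_i=\theta_i(0)S_{i-1}$, which
is the recursion of \cite{cm} for our mutation rule. Now (\ref{genes}) follows
from $C_a(A)=Z_a/S_a$ and $Z_{K-1}=S_{K-1}$.

Regard $\theta_i(n)$ as a function of $y=bf_i$. Then
$$-\frac{\partial\ln\theta_i(n)}{\partial y}=
\frac{U(i+n-1)-U(i+n)}{[1-yU(i+n-1)]\,[1-yU(i+n)]}.$$
This is positive. It is nonincreasing in $n$, since $U$ is decreasing and
convex. So each factor of (\ref{genes}) is nonincreasing in $y$. The factors
with $i$ beyond the last locus of $A$ equal one. For the others,
$$bf_i=\frac{f_i}{u_Kf_K}\ge\frac{\tilde f_i}{u_K\tilde f_K}
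\ge\frac{\tilde f_i}{\tilde\lambda_{\tilde K}}=\tilde b\tilde f_i .$$
This proves $C_a(A)\le\tilde C_a(A)$. The loci from $K$ on are always
defective in $\pi_s(g_0)$, so the last claim holds for them too.
\end{proof}
\bigskip

Next we consider the shape of the mortality function. For $T=1$ the relation
$S_a=\theta_a(0)S_{a-1}$ can be written
\begin{equation}\label{odds}
e^{q(a)}-1=\frac{\kappa_a\lambda_K}{\lambda_K-\lambda_a},\qquad
\kappa_a=\frac{u_a}{u_{a+1}}-1 .
\end{equation}
Random deaths make this curve steeper as well as higher.

\begin{proposition}
In the setting of Theorem 2 with $T=1$, the difference $q(a)-\tilde q(a)$
vanishes for $a\le R$ and is nondecreasing for $R\le a<K$.
\end{proposition}

\begin{proof}
The first claim follows from $\lambda_a=0$. For $R\le i<K$ put
$d_i=\lambda_{i+1}-\lambda_i=u_{i+1}s^i(1-\kappa_iG_i)>0$, with $G_R=0$. Then
$$\frac{d_i}{\tilde d_i}=\Bigl(\frac s{\tilde s}\Bigr)^i
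\Bigl[1-\frac{\kappa_i(G_i-\tilde G_i)}{1-\kappa_i\tilde G_i}\Bigr].$$
This decreases with $i$, because $\kappa_i$, $\tilde G_i$ and
$G_i-\tilde G_i$ all increase. By (\ref{odds}), for $R\le a\le K-2$,
$$\frac{o_{a+1}}{o_a}=\frac{\kappa_{a+1}}{\kappa_a}
\Bigl[1+\Bigl(\sum_{i=a+1}^{K-1}\frac{d_i}{d_a}\Bigr)^{-1}\Bigr].$$
For $\tilde s$ the sum has larger terms, and at least as many. Hence
$r_a=o_a/\tilde o_a\ge1$ is nondecreasing, and $\tilde o_a$ is increasing.
The claim follows from
$q(a)-\tilde q(a)=\ln[1+(r_a-1)\tilde o_a/(1+\tilde o_a)]$.
\end{proof}

The parameters of \cite{const} are $L=32$, $R=8$ and $T=m=1$. Take a healthy
founder. At constant population $\lambda_\ell=(33-\ell)(\ell-8)/32$ for
$8\le\ell\le32$. So $K=20$, $b=8/39$ and
$$q(a)=\ln\Bigl[1+\frac{156}{(32-a)(20-a)(21-a)}\Bigr],\qquad 8\le a<20 .$$
The birth rate of the standard model is not stated in \cite{const}. If we take
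$b=1$, then $K=17$, and $\lambda_{17}=\frac12\sum_{a=8}^{16}s^a=1$ gives
$s\approx0.878$. With $Popmax=3{,}000{,}000$ this means about $366{,}000$
individuals, close to the reported $360{,}000$.

A poor fit to the Gompertz law at constant population was also noticed in
\cite{const}. Coe and Mao \cite{cmg} derived that law approximately for early
ages, and expected deviations later. The following result gives the old-age
law for long genomes.

\begin{theorem}
Take $s=1$ and a healthy founder. Fix $T$ and $m$, and let $L\to\infty$ with
$R/L\to\rho<1$. If $K-a\to\infty$ and $(K-a)/L\to0$, then
$$e^{q(a)}-1\sim\frac{2mT}{m+1}\,\frac{K-R}{(K-a)^2}.$$
\end{theorem}

\begin{proof}
Put $n=K-a$ and $k=(L+T-R)/(m+1)$, which is of order $L$. The function
$\lambda(x)=\mu^m(L+T-x)^m(x-R)$ has its maximum on $[R,L+T]$ at $x=R+k$.
There $L+T-x=mk$ and $(\ln\lambda)''=-(m+1)/(mk^2)$. For large $L$ we have
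$|K-R-k|\le1$, so Taylor's formula gives
$$\lambda_K-\lambda_a\sim(\mu mk)^mk\;\frac{(m+1)n^2}{2mk^2}.$$

For a healthy founder and $c\le L$ we have $\tau_c=T$ and
$M_c=\binom{c-1}{T-1}$. Uniformly for $a\le c<\ell\le K$ it follows that
$\hat Q(\ell,c)=\mu TM_c/M_\ell\sim\mu T$ and $f_\ell\sim k$. The diagonal
entries of $\hat Q$ on $[a,K]$ are uniformly asymptotic to $\mu mk$, which is
bounded away from zero.

Expand $\hat Q^m(\ell,a)$ in paths. Those with one jump contribute
$(1+o(1))\,m\mu T(\mu mk)^{m-1}$. Those with $i\ge2$ jumps contribute
$O(n^{i-1}\mu^i)=o(\mu)$. Dividing (\ref{rec}) by $S_a$ now gives
$o_a\sim2mTk/((m+1)n^2)$.
\end{proof}

For $\sqrt L\ll n\ll L$, the mortalities at the equally spaced ages $K-3n$,
$K-2n$ and $K-n$ are therefore asymptotically in the ratio
$\frac19:\frac14:1$. No exponential law has this property.
\bigskip

The larger genetic diversity found in \cite{juja,const} does not extend to all
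parameters. Take $L=5$, $R=T=m=1$ and a healthy founder. Compare the constant
population with the standard model at $b=3/2$, where $s=2/3$. Both have $K=3$,
so only the first two loci vary. Substitution in (\ref{stat}) verifies the
following weights for the patterns $00$, $01$, $10$, $11$.
\begin{center}
\begin{tabular}{lccc}
 & newborns & whole population & mean Hamming distance\\ \hline
$s=1$ & $6:6:2:1$ & $18:12:2:1$ & $700/1089\approx0.643$\\
$s=2/3$ & $3:5:1:1$ & $19:25:3:3$ & $88/125=0.704$
\end{tabular}
\end{center}
The mean distance is $\sum_i2\phi_i(1-\phi_i)$, where $\phi_i$ is the
frequency of a one at locus $i$ in the whole population. Here the standard
model is the more diverse.
\bigskip

Lastly, fixing the population size does not always make the stationary state
stable.

\begin{proposition}
Let $T=2$, $m=1$, and let the founder have its first two ones at $R+1$ and
$R+4$. If $R$ is large enough, and $L$ is large enough given $R$, then
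$\pi_1(g_0)$ is linearly unstable under the constant population dynamics.
\end{proposition}

\begin{proof}
For large $L$ we have $K=R+4$, $f_K=4$ and $\hat Q=I+\mu B$, with $B$
independent of $L$. The nonzero entries $B(K,\ell)$ with $\ell<K$ are $R$,
$1$, $1$ for $\ell=R+1$, $R+2$, $R+3$.

Consider a balanced perturbation $x_t=p+\xi z^t$, $b_t=b(1+\eta z^t)$, and put
$F_\ell=\sum_{a=R}^{\ell-1}z^{-a}$. The linearization of (\ref{dyn}) and the
equality of births and deaths read
$$\xi=\eta p+b\,(\xi F)\hat Q,\qquad \sum_\ell\xi_\ell(1-z^{-\ell})=0 .$$
For $z\ne1$ the second equation also says that the total population is
unperturbed. Scale so that $p_K=\xi_K=1$. Then $\eta=1-F_K/4$.

For $\ell<K$ we have $|F_\ell|\le3$ on the unit circle. So the triangular
system for $\xi$ has a solution analytic in $(z,\mu)$ near $|z|=1$, $\mu=0$.
Using $p_\ell=\mu B(K,\ell)/(1-f_\ell/4)+O(\mu^2)$, the second equation
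becomes $z^{-K}=1+\mu\Psi(z)+O(\mu^2)$, where
$$\Psi(z)=\sum_{\ell=R+1}^{R+3}B(K,\ell)\,
\frac{(1-z^{-\ell})(1-f_\ell F_K/16)}{(1-f_\ell/4)(1-F_\ell/4)} .$$
If $z^K=1$, the last two terms are bounded independently of $R$. The first is
$\frac43R\,\psi(z)$, with
$$\psi(z)=(1-z^3)\,\frac{1-(z+z^2+z^3+z^4)/16}{1-z^4/4}.$$

Let $\omega=e^{2\pi i/3}$. Then
$\psi(\omega e^{i\alpha})=-3i\alpha c+O(\alpha^2)$, where
$c=(1-\omega/16)/(1-\omega/4)$ has positive imaginary part. So
${\rm Re}\,\psi$ is negative on a fixed closed arc of the unit circle. For
large $R$ this arc contains a $K$-th root of unity $z_0$, and
${\rm Re}\,\Psi(z_0)<0$. By the implicit function theorem $z_0$ continues to a
root $z(\mu)$ with
$|z|^{-K}=1+\mu\,{\rm Re}\,\Psi(z_0)+O(\mu^2)$. Hence $|z|>1$ for small
$\mu$.
\end{proof}

\section{Conclusions}

The slower ageing seen in \cite{const} for one set of parameters is a general
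property of the Penna model. For any threshold, number of mutations and
founder, the constant population has no larger genetic mortality at any age,
no shorter maximum life span, and a larger mean age and adult fraction. The
reason is that both selection and bit-string mutation preserve the hazard rate
order. For $T=1$ the comparison extends to the slope of the mortality and to
every locus within each age class. It does not extend to the Hamming
diversity.

These results concern stationary states of the infinite population. We have
identified the limit whenever the dynamics converges, but we have not proved
convergence, and Proposition 3 shows that stability can fail. Stability for
$T=1$, and the loss of the longest-lived class by drift in a finite
population, are not settled here.

\end{document}
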